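\documentclass{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[small]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Sco}[Th]{Scholium}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Cl}{\mathcal C\!\ell}
\newcommand{\wCl}{\widetilde{\mathcal C\!\ell}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\wJ}{\widetilde{\mathcal J}}
\newcommand{\wU}{\widetilde{\mathcal U}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Remark}{\smallskip\noindent{\it Remark.~}}

\begin{document}

\title{\Large\bf Note on the logarithmic criterion for Greenberg's conjecture}
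\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Résumé.} D'après un théorème de Jaulent, obtenu sous la conjecture de Leopoldt, un corps totalement réel satisfait la conjecture de Greenberg exactement lorsque ses classes logarithmiques capitulent dans la tour cyclotomique. Nous en donnons une preuve de quelques lignes, sans la théorie de structure des modules d'Iwasawa. Un complément montre que la conjecture de Leopoldt n'est requise qu'à un seul étage, connu à l'avance.

\medskip

\noindent{\bf Abstract.} By a theorem of Jaulent, obtained under Leopoldt's conjecture, a totally real field satisfies Greenberg's conjecture exactly when its logarithmic classes capitulate in the cyclotomic tower. We give a proof of a few lines which does not use the structure theory of Iwasawa modules. A supplement shows that Leopoldt's conjecture is needed in only one layer, known in advance.}

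\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\ell$ be a prime, $K$ a number field and $K_\infty=\bigcup_n K_n$ its cyclotomic $\Zl$-extension. The growth of the $\ell$-class groups $\Cl_{K_n}$ is governed by their inverse limit $X$ under the norm maps. For totally real $K$, Greenberg's conjecture \cite{Grb} predicts that $X$ is finite, or equivalently that the Iwasawa invariants $\lambda$ and $\mu$ vanish.

When $K$ has a single place above $\ell$, totally ramified in the tower, Greenberg proved that this happens exactly when $\Cl_K$ capitulates in $K_\infty$ (\cite{Grb}, Th.~1). Jaulent removed the condition on the places above $\ell$ by using the logarithmic class group $\wCl_K$ of \cite{J94} in place of $\Cl_K$. His result (\cite{J19}, Th.~A and Th.~7) is the subject of this note.

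\begin{ThA}[Theorem \ref{main}]
Let $K$ be a totally real number field and $\ell$ any prime. Assume Leopoldt's conjecture at $\ell$ for the layers $K_n$, as is known when $K$ is abelian over $\QQ$. Then Greenberg's conjecture holds for $K$ and $\ell$ if and only if $\wCl_K$ capitulates in $K_\infty$.
\end{ThA}

The proof in \cite{J19} treats separately the submodule $D\subset X$ coming from the places above $\ell$ and the Kuz'min--Tate module $X'=X/D$, both viewed as noetherian torsion modules over the Iwasawa algebra. First, the Gross--Kuz'min conjecture in all layers makes the characteristic polynomial of $X'$ prime to the $\ell$-power cyclotomic polynomials. This serves to identify the capitulation kernel with the image of the maximal finite submodule of $X'$ (compare \cite{Oz} for ideal classes). Nakayama's lemma is then applied modulo that submodule. Finally, another argument with characteristic polynomials shows that $D$ is finite. An independent proof, which we know only from its mention in \cite{J19}, is due to Nguyen Quang Do (\cite{Ng}, Th.~2.1). The later note \cite{J20} refines the criterion by means of Herbrand quotients and universal norms.

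\medskip

-- Our first purpose is to show that neither the capitulation kernel nor the size of $D$ has to be determined. Let $\gamma$ generate $\Gal(K_\infty/K)$. Capitulation in $K_m$ is a single inclusion between subgroups of $X$. For large $m$, applying $\gamma^{\ell^m}-1$ removes $D$ from that inclusion, and what remains says that
\[
(\gamma^{\ell^m}-1)^2X=0 .
\]
Leopoldt's conjecture for $K_m$ then makes $X$ finite. The argument needs no characteristic polynomial, maximal finite submodule or Herbrand quotient. It does not use the Iwasawa algebra, nor the theorem that $X$ is noetherian and torsion over it. Apart from class field theory, its one tool is the nilpotence of $\gamma-1$ on a finite $\ell$-group.

\medskip

-- Our second purpose is to weaken the hypothesis. Let $K_d$ be the first layer above which no place over $\ell$ splits. The sharpest form of the criterion in \cite{J19} (Scolie~8) assumes Leopoldt's conjecture for $K_d$ and the Gross--Kuz'min conjecture for every $K_n$. A short supplement, not needed for Theorem~A, shows that the second assumption can be dropped.

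\begin{ThB}[Theorem \ref{sharp} \& Scholium \ref{onelayer}]
The equivalence in Theorem~A holds as soon as $K_d$ satisfies Leopoldt's conjecture at $\ell$. In particular, if $\ell$ is unramified in $K$, Leopoldt's conjecture for $K$ itself is enough.
\end{ThB}

The ingredients are classical, and our contribution is the way they are combined. The Galois description of logarithmic classes is Jaulent's \cite{J94,J98}. Reading capitulation on the algebraic norm is an old device, used systematically by Gras \cite{Gra}. Deducing stabilization from one finite layer by Nakayama's lemma is the method of Fukuda \cite{Fu}, which Bandini and Caldarola \cite{BC} applied to capitulation kernels. That the classes of the primes above $\ell$ can be controlled through their Galois invariance and Leopoldt's conjecture goes back to \cite{Grb}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The logarithmic criterion}
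%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The prime $\ell$ may be $2$, and the number field $K$ is totally real only where we say so. Class groups are taken in the ordinary sense, so real places split in unramified extensions. Galois modules other than idèle groups are written additively.

\medskip

\noindent$\bullet$ $\gamma$ is a topological generator of $\Gamma=\Gal(K_\infty/K)$, and $[K_n:K]=\ell^n$. In $\ZZ[\gamma]$ we put
\[
\omega=\gamma-1,\qquad \nu_n=1+\gamma+\dots+\gamma^{\ell^n-1},\qquad \omega_n=\gamma^{\ell^n}-1=\omega\nu_n .
\]

\noindent$\bullet$ $L$ is the maximal unramified abelian pro-$\ell$-extension of $K_\infty$. The group $\Gamma$ acts by conjugation on $X=\Gal(L/K_\infty)\simeq\varprojlim\Cl_{K_n}$.

\smallskip

\noindent$\bullet$ $D$ is the closed subgroup of $X$ generated by the decomposition groups of all the places of $K_\infty$. It is stable under $\Gamma$.

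\smallskip

\noindent$\bullet$ $d$ is the least integer $\ge 0$ such that $\gamma^{\ell^d}$ fixes every place of $K_\infty$ above $\ell$. It exists because the inertia groups above $\ell$ are open in $\Gamma$. For the same reason these places have finite residue fields.

\medskip

Since $\omega^{\ell^n}\equiv\omega_n \pmod \ell$, the operator $\omega$ is nilpotent on the finite $\ell$-group $\Cl_{K_n}$. Hence
\begin{equation}\label{nil}
\text{every neighbourhood of $0$ in $X$ contains $\omega^kX$ for $k$ large enough.}
\end{equation}
This is the only form of Nakayama's lemma that we use.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Review of class field theory and logarithmic classes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ be a number field, $F_\infty$ its cyclotomic $\Zl$-extension and $F^{ab}$ its maximal abelian pro-$\ell$-extension. Let $\cJ_F$ be the group of $\ell$-adic idèles, that is, the restricted product of the groups $\cR_\fp=\varprojlim F_\fp^\times/F_\fp^{\times\ell^k}$, and let $\cR_F=\Zl\otimes F^\times$. We quote two standard facts.

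\begin{itemize}
\item[(a)] The Artin map identifies $\cJ_F/\cR_F$ with $\Gal(F^{ab}/F)$ and sends $\cR_\fp$ onto the decomposition group of $\fp$. It is Galois equivariant, and it turns norms into restrictions (see \cite{J98}).

\item[(b)] The maximal abelian pro-$\ell$-extension of $F$ unramified outside $\ell$ has a Galois group which is finitely generated over $\Zl$. For totally real $F$, Leopoldt's conjecture holds if and only if this extension is finite over $F_\infty$ (see \cite{Wa}, \S13.1).
\end{itemize}

Let $\wJ_F$ be the group of idèles acting trivially on $F_\infty$, and put $\wU_F=\prod_\fp(\cR_\fp\cap\wJ_F)$. In idelic form (\cite{J94}; \cite{J19}, \S2), the {\em logarithmic class group} of $F$ is
\[
\wCl_F=\wJ_F/\wU_F\cR_F .
\]
By (a), it is the quotient of $\Gal(F^{ab}/F_\infty)$ by the closed subgroup generated by the decomposition groups of the places of $F_\infty$. In other words,
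\begin{equation}\label{lc}
\wCl_F\simeq\Gal(F^{lc}/F_\infty),
\end{equation}
where $F^{lc}$ is the largest extension of $F_\infty$ inside $F^{ab}$ in which every place of $F_\infty$ splits completely.

The inclusion and the norm of idèles induce maps $j_m:\wCl_K\to\wCl_{K_m}$ and $N_m:\wCl_{K_m}\to\wCl_K$. We have $j_mN_m=\nu_m$, because the norm of an idèle is the product of its conjugates. One says that $\wCl_K$ {\em capitulates in $K_m$} if $j_m=0$. It then capitulates in all higher layers. It {\em capitulates in $K_\infty$} if each class is killed by some $j_m$. As $\wCl_K$ is finitely generated over $\Zl$ by (b), this is the same as capitulating in some $K_m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Capitulation as an inclusion in the Iwasawa module}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following lemma translates the definitions into statements about $X$. It is well known, and we include the proof for completeness.

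\begin{Lem}\label{dict}
Let $m\ge 0$.
\begin{itemize}
\item[(i)] If $m\ge d$, then $\omega_mD=0$.
\item[(ii)] If $K_m$ is totally real and satisfies Leopoldt's conjecture, then $X/\omega_mX$ is finite.
\item[(iii)] Restriction induces an isomorphism $X/(\omega_mX+D)\simeq\wCl_{K_m}$.
\item[(iv)] $\wCl_K$ capitulates in $K_m$ if and only if $\;\nu_mX\subset\omega_mX+D$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Infinite places split in $L/K_\infty$. So do the finite places prime to $\ell$, whose residue fields in $K_\infty$ have no extension of degree $\ell$. Thus $D$ is topologically generated by the Frobenius elements $\varphi_v$ of the places $v\mid\ell$ of $K_\infty$. Since $\gamma\varphi_v=\varphi_{\gamma v}$, they are all fixed by $\gamma^{\ell^m}$.

(ii) The group $\Gal(L/K_m)$ is topologically generated by the abelian normal subgroup $X$ and a lift of $\gamma^{\ell^m}$, so its closed commutator subgroup is $\omega_mX$. Therefore $X/\omega_mX=\Gal(L_m/K_\infty)$, where $L_m=L\cap K_m^{ab}$. As $L_m/K_m$ is unramified outside $\ell$, fact (b) applies.

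(iii) The field $K_m^{lc}$ is unramified over $K_\infty$, so it lies in $L_m$. By definition it is the subfield of $L_m$ fixed by $D$. Now use (\ref{lc}).

(iv) Let $\pi_m:X\to\wCl_{K_m}$ be the surjection given by (iii). By (a), it is $\Gamma$-equivariant and $N_m\pi_m=\pi_0$. Hence $j_m(\wCl_K)=j_mN_m\pi_m(X)=\pi_m(\nu_mX)$, which vanishes exactly when $\nu_mX$ lies in the kernel of $\pi_m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of the criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Th}[Logarithmic criterion]\label{main}
Let $K$ be totally real, and assume Leopoldt's conjecture at $\ell$ for the layers $K_n$. Then $X$ is finite if and only if $\wCl_K$ capitulates in $K_\infty$.
\end{Th}

\begin{proof}
Suppose that $\wCl_K$ capitulates in $K_m$, where we may take $m\ge d$. By Lemma~\ref{dict}\,(iv),
\[
\nu_mX\subset\omega\nu_mX+D .
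\]
Apply $\omega_m$, which kills $D$. The group $Y=\omega_m\nu_mX$ satisfies $Y\subset\omega Y$, hence $Y\subset\omega^kX$ for all $k$, and so $Y=0$ by (\ref{nil}). Thus $\omega_m^2X=\omega Y=0$. It follows that $\omega_m$ induces a surjection $X/\omega_mX\to\omega_mX$, and Lemma~\ref{dict}\,(ii) gives
\[
|X|\;\le\;|X/\omega_mX|^2\;<\;\infty .
\]

Conversely, suppose that $X$ is finite. Choose $a$ and $b$ such that $\gamma^{\ell^a}$ acts trivially on $X$ and $\ell^bX=0$. Then $\nu_{a+b}X=\ell^b\nu_aX=0$, so $\wCl_K$ capitulates in $K_{a+b}$ by Lemma~\ref{dict}\,(iv).
\end{proof}

If $K$ is abelian over $\QQ$, so is every $K_n$, and Leopoldt's conjecture holds for these fields by Brumer's theorem \cite{Br}. This completes the proof of Theorem~A.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of the hypotheses to one layer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

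The proof above invokes Leopoldt's conjecture only once, but in a layer that depends on where capitulation occurs. We now move the hypothesis down to $K_d$. Here $K$ is any number field, and $X'=X/D$ is its Kuz'min--Tate module.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Capitulation and stabilization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Prop}\label{stab}
The group $\wCl_K$ capitulates in $K_m$ if and only if $\nu_mX'=0$. In that case $X'\simeq\wCl_{K_n}$ for all $n\ge m$.
\end{Prop}

\begin{proof}
If $\nu_mX\subset D$, Lemma~\ref{dict}\,(iv) gives capitulation. Conversely, iterating the inclusion $\nu_mX\subset\omega\nu_mX+D$ gives $\nu_mX\subset\omega^kX+D$ for all $k$. Since $D$ is closed, (\ref{nil}) yields $\nu_mX\subset D$. For $n\ge m$ we then have $\omega_nX\subset\nu_mX\subset D$, and Lemma~\ref{dict}\,(iii) gives the last assertion.
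\end{proof}

For $m=0$, this says that $X'$ is trivial exactly when $\wCl_K$ is.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Descent to the decomposition layer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next estimate comes from a standard argument of genus theory.

\begin{Lem}\label{genus}
For $m\ge d$, we have $(\omega_dX:\omega_mX)\le|\Cl_{K_m}|$.
\end{Lem}

\begin{proof}
The field $L_m=L\cap K_m^{ab}$ is Galois over $K$, so $\Gamma$ acts by conjugation on the abelian group $G=\Gal(L_m/K_m)$. It acts trivially on the quotient of $G$ by $M=\Gal(L_m/K_\infty)=X/\omega_mX$, so $\omega_dG\subset M$.

Let $I_\fl\subset G$ be the inertia group of a place $\fl\mid\ell$ of $K_m$. It is stable under $\gamma^{\ell^d}$, which fixes $\fl$. It meets $M$ trivially, because $L_m/K_\infty$ is unramified. Hence $\omega_dI_\fl\subset I_\fl\cap M=0$.

Now $L_m/K_m$ is unramified outside $\ell$ and contains the Hilbert $\ell$-class field of $K_m$, so $G/\sum_\fl I_\fl\simeq\Cl_{K_m}$. Thus $\omega_dG$ is a quotient of $\Cl_{K_m}$, and it contains $\omega_dM=\omega_dX/\omega_mX$.
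\end{proof}

\begin{Th}\label{sharp}
For every number field $K$ and every prime $\ell$:
\begin{itemize}
\item[(i)] $X'$ is finite if and only if $\wCl_K$ capitulates in $K_\infty$ and $\wCl_{K_d}$ is finite;
\item[(ii)] $X$ is finite if and only if $X'$ and $X/\omega_dX$ are finite;
\item[(iii)] $X$ is finite if and only if $\wCl_K$ capitulates in $K_\infty$ and $X/\omega_dX$ is finite.
\end{itemize}
\end{Th}

\begin{proof}
(i) If $X'$ is finite, so is its quotient $\wCl_{K_d}$. Moreover some $\nu_m$ kills $X'$, as in the proof of Theorem~\ref{main}, so $\wCl_K$ capitulates. Conversely, suppose that $\wCl_K$ capitulates in $K_m$ with $m\ge d$. Proposition~\ref{stab} and Lemmas~\ref{dict}\,(iii) and~\ref{genus} give
\begin{equation}\label{b1}
|X'|=(X:\omega_mX+D)\le(X:\omega_dX+D)\,(\omega_dX:\omega_mX)\le|\wCl_{K_d}|\;|\Cl_{K_m}| .
\end{equation}

(ii) The condition is clearly necessary. Since $\omega_dD=0$, the group $\omega_dX$ is a quotient of $X'$, so
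\begin{equation}\label{b2}
|X|\le|X/\omega_dX|\;|X'| .
\end{equation}

(iii) This follows from (i) and (ii), because $\wCl_{K_d}$ is a quotient of $X/\omega_dX$.
\end{proof}

\begin{Sco}\label{onelayer}
Let $K$ be totally real, and assume that $K_d$ satisfies Leopoldt's conjecture at $\ell$. Then Greenberg's conjecture holds for $K$ and $\ell$ if and only if $\wCl_K$ capitulates in $K_\infty$. If it capitulates in $K_m$ with $m\ge d$, then
\[
|X|\;\le\;t\;|\wCl_{K_d}|\;|\Cl_{K_m}| ,
\]
where $t$ is the degree over $K_\infty$ of the maximal abelian pro-$\ell$-extension of $K_d$ unramified outside $\ell$.
\end{Sco}

\begin{proof}
We have $|X/\omega_dX|=[L_d:K_\infty]\le t<\infty$ by (b). Apply Theorem~\ref{sharp}\,(iii) and the bounds (\ref{b1}) and (\ref{b2}).
\end{proof}

If $\ell$ is unramified in $K$, the places above $\ell$ are totally ramified in $K_\infty/K$, so $d=0$. This completes the proof of Theorem~B.

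\Remark The finiteness of $\wCl_{K_d}$ is the Gross--Kuz'min conjecture for $K_d$. Thus Theorem~\ref{sharp} and the case $m=0$ of Proposition~\ref{stab} contain every assertion of Scolie~8 of \cite{J19}, with that conjecture assumed for $K_d$ alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Index of the main notation}
\addcontentsline{toc}{section}{Index of the main notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf Fields}

$K_n$: the layer of degree $\ell^n$ of $K_\infty/K$; $K_d$: the first layer above which no place over $\ell$ splits;

$L$: the maximal unramified abelian pro-$\ell$-extension of $K_\infty$; $L_n=L\cap K_n^{ab}$;

$K_n^{lc}$: the largest subfield of $L_n$ in which all places of $K_\infty$ split completely.

\smallskip

\noindent{\bf Class groups and Galois groups}

$\Cl_F$ and $\wCl_F$: the $\ell$-groups of ideal classes and of logarithmic classes of $F$;

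$X=\Gal(L/K_\infty)$; $D$: the closed subgroup generated by the decomposition groups; $X'=X/D$.

\smallskip

\noindent{\bf Operators}

$\omega=\gamma-1$; $\omega_n=\gamma^{\ell^n}-1$; $\nu_n=\omega_n/\omega$; $j_n$ and $N_n$: extension and norm in $K_n/K$.

\end{document}
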